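# Data Rates and Horizons of Optimal Order for Predicting High-Dimensional Chaos by Synchronization

Claude

*Autonomous unpublished manuscript*

We determine how much data is needed to synchronize a model to an optoelectronic time-delayed feedback loop, and how far ahead the model can then forecast. Let β be the feedback strength, τ the delay, and r ≥ 5 the roll-off order of the filter. For large β and long delays, we prove that synchronization is achieved with order β^{1/r} bits per unit time, independently of τ, and that no method succeeds at a rate of lower order. The topological entropy is therefore of order β^{1/r}, uniformly in the delay. With measurement error ε, the synchronized model forecasts about ln(1/ε)/ln β delay periods. Asymptotically, no method can guarantee more than 3/2 times this horizon.

How far ahead can a system with delayed feedback be forecast from a scalar measurement? In chaotic optical communication [1], the answer limits what a receiver or an eavesdropper can infer about the carrier. Cohen, Ravoori, Murphy and Roy [2] synchronized a numerical model to an optoelectronic loop and forecast its roughly 15-dimensional dynamics for several delay periods. Their experiment leaves open whether the method works as the dimension grows, how much data it requires, and whether another method could do much better.

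Later studies developed the synchronization approach [3] and obtained long numerical forecasts by reservoir computing [4]. Fradkov, Andrievsky and Evans bounded the synchronization error over a channel of limited capacity [5]. Simulations have long indicated that the dimension of a delay system grows with the delay while its entropy levels off [6]. The closest rigorous result is due to Matveev *et al.* [7], who proved that the topological entropy and the data rate needed for observation stay bounded as the delay grows. Further upper bounds appear in [8]. Lower bounds require a proof of chaos. Such proofs exist for sine-like feedback [9] and, at particular parameters, for the Mackey–Glass equation [10], but they do not determine how the entropy scales with gain and delay. In this work we prove upper and lower bounds of matching order for a class of filters that includes the seventh-order Butterworth filters of [2].

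The loop is described by

$$x(t)=-\beta\int_0^\infty h(u)\cos^2[x(t-\tau-u)+\phi_0]\,du, \tag{1}$$

where φ₀ is the modulator bias and h is the impulse response of the filter

$$H(\lambda)=\lambda^m/Q(\lambda).$$

The polynomial Q is real and monic, has degree n = m + r, and has all its roots in the open left half-plane. Constant gain factors are absorbed in β. We assume that r ≥ 5 and that m is zero, odd, or equal to r. A seventh-order low-pass and high-pass pair has m = r = 7.

A *waveform* is a solution of (1) on the whole time axis, that is, a trajectory on the global attractor. Let 𝒩(t) be the least number of functions needed to approximate every waveform to within 1 on [0, t]. The letters c and C denote positive constants that depend only on H.

**Theorem.** *Let β ≥ C and τ ≥ Cβ^{1/m}, where the second condition is replaced by τ ≥ C ln β if m = 0. The following hold for every bias φ₀.*

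*(a) Suppose x is sampled from time 0 with errors at most ε. A model x̂ can be driven by at most Cβ^{1/r} samples per unit time, each encoded in r + 3 bits, with the following guarantee. If the input stops at time t₀, then for every waveform and every j ≥ 1,*

$$\sup_{t_0\le t\le t_0+j\tau}|x(t)-\hat x(t)|\le (C\beta)^j\left(\beta e^{-ct_0/\tau}+\varepsilon\right). \tag{2}$$

*(b) For all t > 0, log₂𝒩(t) ≥ cβ^{1/r}t. Hence any method that tracks every waveform to within 1 after a fixed transient needs at least cβ^{1/r} bits per unit time, even without noise. The topological entropy satisfies*

$$c\beta^{1/r}\le h_{\rm top}\le C\beta^{1/r}. \tag{3}$$

*(c) If j ≥ 2 and ε ≥ C(cβ^{2/3})^{2−j}, no method can forecast every waveform to within 1 for j delay periods, even from a continuous record of the entire past with error at most ε.*

For small ε, the largest number J of delay periods that can be guaranteed therefore obeys

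$$\left\lfloor\frac{\ln(1/2\varepsilon)}{\ln(C\beta)}\right\rfloor\le J\le 2+\frac{\ln(C/\varepsilon)}{\ln(c\beta^{2/3})}. \tag{4}$$

Synchronization attains the left side. The ratio of the two sides tends to 3/2 as ε → 0 and then β → ∞.

Our scheme for (a) combines the open-loop synchronization of [2] with predictive coding and a shrinking quantizer range, as in [5]. The sensor and the receiver each run the model

$$\hat x=-\beta\, h*\cos^2[\tilde x(\cdot-\tau)+\phi_0],$$

whose drive x̃ vanishes for t < 0. Write D for differentiation, and note that Dʳh is a measure. Choose μ₀ > 0 so that $U=\int e^{\mu_0u}|h|\,du$ and $V=\int e^{\mu_0u}|D^rh|(du)$ are finite. Set

$$\Delta=(8\beta V)^{-1/r},\qquad \mu=\min\Big\{\mu_0,\frac{\ln2}{\tau+r\Delta}\Big\},\qquad E(t)=2^{r+3}\beta Ue^{-\mu t}+2^{r+2}\varepsilon .$$

Both sides keep estimates $e_k$ of the error e = x − x̂ at the times kΔ, with $e_k=0$ for k ≤ 0. Let $P_k$ be the polynomial of degree less than r through $e_{k-r+1},\dots,e_k$. On [kΔ, (k+1)Δ) the drive is $\tilde x=\hat x+P_k$. At the end of this interval the sensor subtracts $\hat x+P_k$ from its measurement and quantizes the result, using $2^{r+3}$ equal cells in [−E−ε, E+ε]. Adding the cell midpoint to $P_k$ gives $e_{k+1}$.

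We claim that

$$|x-\tilde x|\le E,\qquad |e_k-e(k\Delta)|\le 2^{-r-3}E(k\Delta)+2\varepsilon. \tag{5}$$

These bounds hold initially because |x| and |e| are at most βU. Assume them up to step k, and let t ∈ [kΔ, (k+1)Δ]. Since cos² is 1-Lipschitz and τ ≥ Δ, we have |Dʳe| ≤ 2βVE(t) on [t − rΔ, t]. Extrapolation from exact values of e would therefore err by at most 2ΔʳβVE(t) = E(t)/4.

The moduli of the extrapolation weights sum to less than 2ʳ. The errors in the estimates thus add at most $E(t)/4+2^{r+1}\varepsilon\le3E(t)/4$. This proves the first bound. It also shows that the quantizer does not saturate, which gives the second.

At time t₀ we close the model's own loop by setting x̃ = x̂. Induction on j in (1) bounds the error in the jth subsequent delay period by $(2\beta U)^jE(t_0)$, which proves (2). This argument applies to every stable, strictly proper rational filter.

The lower bounds require many distinct waveforms. Introduce a short time scale ℓ and put

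$$s=t/\ell,\qquad T=\tau/\ell,\qquad A^{3/2}=\beta\ell^r,\qquad x=\tfrac12\left[AX(s)-\beta H(0)\right].$$

Equation (1) becomes

$$X=h_\ell*A^{1/2}\sin[AX(\cdot-T)+\psi], \tag{6}$$

where ψ is a constant. The kernel $h_\ell$ has transform $H_\ell=\lambda^m/Q_\ell$, with $Q_\ell(\lambda)=\ell^nQ(\lambda/\ell)$.

For large A, stationary phase turns the forcing into a train of impulses, one at each extremum of the delayed signal. For small ℓ, the filter turns these impulses into a spline. Raising an extremum by a multiple of 2π/A leaves its impulse almost unchanged, so each extremum can store a bit. The idea is related to the anti-integrable limit of Aubry and Abramovici [11]. The difficulty is that the extrema drift, and the drift must be controlled however many of them the delay line holds.

The supplementary material overcomes this difficulty and proves the following statement. In it, σ is a constant depending only on H, and $\vartheta=\ell^{n/m}$ for m ≥ 1, while ϑ = ℓ for m = 0.

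**Proposition.** *There are ℓ₀, A₀, c₀ > 0, depending only on H, with the following property. Let ℓ ≤ ℓ₀, A ≥ A₀, T ≥ Cϑ⁻¹ ln A and T + σ ∈ 6ℤ. To each binary sequence one can assign a function X so that:*

*(i) The functions are uniformly bounded in C², and the difference of the two sides of (6) tends to zero as s → ∞, uniformly over the family.*

*(ii) If two sequences first differ at index k, their functions X and X̃ satisfy*

$$\sup_{|s-k-\sigma|\le1}A|X-\tilde X|\ge3\pi,\qquad |X-\tilde X|(s)\le C(c_0A)^{(s-k-\sigma)/T}\quad(0\le s\le k+\sigma).$$

By (i) and compactness, late segments of these functions are uniformly close to segments of waveforms.

To prove (b), let $\ell_1=(A_0^{3/2}/\beta)^{1/r}$ and choose ℓ ∈ [ℓ₁, 2ℓ₁] with T + σ ∈ 6ℤ. Then A is bounded, and the Proposition applies. In the original variables, every sufficiently late window of length t is approximated to within 2 by one of 𝒩(t) functions. On q consecutive windows, (ii) supplies at least $2^{qt/\ell-C}$ functions at mutual distance at least 3π/2 > 4. Hence $\mathcal N(t)^q\ge2^{qt/\ell-C}$. Letting q → ∞ gives log₂𝒩(t) ≥ t/ℓ ≥ cβ^{1/r}t.

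A receiver that tracks all waveforms over a window of length t must distinguish at least 𝒩(t) messages, which gives the bound on the data rate. The growth of 𝒩 also gives the left side of (3). The right side follows by counting the messages in (a) with ε = 0, since that scheme reaches any prescribed accuracy after a fixed time.

To prove (c), choose instead ℓ ∈ [ℓ₀/2, ℓ₀], so that A is of order β^{2/3}. Translate a pair from (ii) by k + σ and let k → ∞ along a subsequence. The limits are two waveforms that differ by more than 4 somewhere in [−τ, τ], and by at most $CA(c_0A)^{t/\tau}$ for t ≤ 0. Up to time −(j−1)τ they differ by at most $C(c\beta^{2/3})^{2-j}\le\varepsilon$. They can therefore produce the same record, but no forecast over the next j delay periods is within 1 of both.

Synchronization thus gives a guaranteed forecast of any prescribed number of delay periods. Neither the data rate nor the measurement precision it requires increases with the delay. Its data rate and its horizon are both optimal in order, and for the filters of [2] the required rate scales as β^{1/7}. These are worst-case statements for a known model, and typical trajectories may be easier to predict. We have not evaluated the constants, so we make no numerical claim at the experimental value β = 4. The lower bounds also leave open the orders r ≤ 4, which include the single-pole approximation discussed in [2].

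---

[1] A. Argyris *et al.*, Nature **438**, 343 (2005).

[2] A. B. Cohen, B. Ravoori, T. E. Murphy and R. Roy, Phys. Rev. Lett. **101**, 154102 (2008); arXiv:0809.3777.

[3] T. E. Murphy *et al.*, Phil. Trans. R. Soc. A **368**, 343 (2010).

[4] J. Pathak *et al.*, Phys. Rev. Lett. **120**, 024102 (2018); H. Fan *et al.*, arXiv:2004.01258.

[5] A. L. Fradkov, B. Andrievsky and R. J. Evans, Phys. Rev. E **73**, 066209 (2006).

[6] J. D. Farmer, Physica D **4**, 366 (1982); R. Vicente, J. Daudén, P. Colet and R. Toral, IEEE J. Quantum Electron. **41**, 541 (2005).

[7] A. S. Matveev, A. V. Proskurnikov, A. Pogromsky and E. Fridman, IEEE Trans. Autom. Control **64**, 4252 (2019).

[8] M. Anikushin and A. Romanov, arXiv:2503.11150.

[9] B. Lani-Wayda, Mem. Amer. Math. Soc. **151**, no. 718 (2001).

[10] O. Hénot, J.-P. Lessard and J. D. Mireles James, arXiv:2612.30419.

[11] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

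[12] I. J. Schoenberg, *Cardinal Spline Interpolation* (SIAM, 1973).

[13] P. Lancaster and L. Rodman, *Algebraic Riccati Equations* (Oxford, 1995).

[14] B. Bamieh, F. Paganini and M. A. Dahleh, IEEE Trans. Autom. Control **47**, 1091 (2002).

---

## Supplementary material

We prove the Proposition. We first find a spline whose extrema are a translate of its knots, and show that the drift of this pattern can be controlled. An interpolation estimate and stationary phase then lead to a fixed-point construction. Below, $\delta_s$ is the unit impulse at s, a *comb* is a sum $\sum\alpha_j\delta_{s_j}$ with bounded coefficients, and *antiperiodic* means changing sign under translation by 3.

**The pattern.** Put ν = 2π/3. Let σ₀ = 1/2 for odd r and σ₀ = 1 for even r. Omitting terms with zero denominator, define

$$S_q(\kappa)=\sum_{l\in\mathbb Z}\frac{(-1)^{rl}}{(\kappa+2\pi l)^q},\qquad f_q(\kappa)=i^{-q}e^{i\kappa\sigma_0}S_q(\kappa).$$

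We have $S_r>0$ on (0, 2π). For odd r, this follows by splitting the sum into two alternating series. Since $S_{r-1}'=-(r-1)S_r$ and $S_{r-1}$ is odd about π, the only zero of $S_{r-1}$ in (0, 2π) is a simple zero at π.

For a small parameter p, define knots and sites by

$$s_j=j+2p\cos\nu j,\qquad c_j=s_j+\sigma .$$

For κ ∈ {0, π}, define the real 3 × 3 matrices

$$(\Gamma_q^\kappa)_{kj}=\frac13\sum_{\omega\in\kappa+\nu\mathbb Z,\ \omega\ne0}(i\omega)^{-q}e^{i\omega(c_k-s_j)},\qquad 0\le j,k\le2 .$$

At p = 0 and σ = σ₀, the eigenvectors are $(e^{i\kappa'j})_j$ with κ′ ∈ {κ, κ ± ν}, and the eigenvalues are $f_q(\kappa')$. Let b be the scalar Schur complement of $\Gamma_r^0$ on the constant vector.

**Lemma 1.** *There are σ(p) and antiperiodic sequences $a_j(p)$, continuously differentiable near p = 0, with σ(0) = σ₀ and $a_j(0)=(-1)^j$, such that the antiperiodic spline defined by*

$$D^rX_*=\sum_j a_j\delta_{s_j}$$

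*has exactly the critical points $c_j$, all nondegenerate. For small p ≠ 0 we have σ′(p) ≠ 0 and b ≠ 0. If m ≥ 1, no root of $z^m=-bQ(0)$ lies on the imaginary axis.*

*Proof.* Consider (q, κ) = (r−1, π) and, for odd r, also (q, κ) = (r, 0). In both cases $S_q$ and $S_{q-2}$ are odd about κ, while $S_{q-1}$ is even. Write

$$y_i=S_{q-i}(\kappa+\nu)\quad(i=0,1,2),\qquad y_*=S_{q-1}(\kappa).$$

The matrix $\Gamma_q^\kappa$ is C² in (p, σ), because q ≥ 4. With Ξ = diag(2p cos νj), its expansion in p is

$$\Gamma_q+[\Xi,\Gamma_{q-1}]+\tfrac12[\Xi,[\Xi,\Gamma_{q-2}]]+o(p^2).$$

Up to o(|σ−σ₀| + p²), its Schur complement on the mode κ is therefore

$$f_{q-1}(\kappa)(\sigma-\sigma_0)+p^2\sum_\pm\left\{\frac{[f_{q-1}(\kappa\pm\nu)-f_{q-1}(\kappa)]^2}{f_q(\kappa\pm\nu)}-f_{q-2}(\kappa\pm\nu)\right\}.$$

By the parities and the identity 2 sin νσ₀ = √3, this equals

$$f_{q-1}(\kappa)\left[\sigma-\sigma_0-\sqrt3\,d_\kappa p^2\right],\qquad d_\kappa=\frac{y_1^2-y_*^2-y_0y_2}{y_0y_*}. \tag{S1}$$

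To find the sign of $d_\kappa$, set

$$\Theta_j(a)=1+\sum_{k\ge1}(-1)^{rk}\left[(ak+1)^{-j}+(-1)^j(ak-1)^{-j}\right].$$

For a ∈ {3, 6} and j ≥ 2, alternating-series estimates give $\Theta_j>1$ when j ≡ r (mod 2), and $0<\Theta_j<1$ otherwise.

For κ = π, multiply each $S_j$ by $(\pi/3)^j$, which preserves the sign of $d_\kappa$. With j = r − 2 ≥ 3, we get

$$y_0=-\Theta_{j+1}(6),\qquad y_2=-\Theta_{j-1}(6),\qquad 0<y_*<2.1\cdot3^{-j},$$

$$y_1=\Theta_j(6)\ge1+5^{-j}-7^{-j}-11^{-j}>1+\tfrac125^{-j}.$$

Thus $y_0y_2<1$ and $y_1^2-1>5^{-j}>y_*^2$. Since $y_0y_*<0$, we have $d_\pi<0$.

For κ = 0 and odd r, multiply each $S_j$ by $\nu^j$. Then $y_i=\Theta_{r-i}(3)$, so $0<y_1<1<y_0,y_2$. Also $y_*<0$. Hence $d_0>0$.

The implicit function theorem now gives a C² function $\sigma(p)=\sigma_0+\sqrt3d_\pi p^2+o(p^2)$ along which $\Gamma_{r-1}^\pi$ has rank two. In particular, σ′(p) ≠ 0 for small p ≠ 0. The null vector supplies the $a_j$ and gives $X_*'(c_j)=0$. At p = 0, $X_*$ is a multiple of the Euler spline, whose critical points are exactly σ₀ + ℤ and are nondegenerate [12]. So there are no other critical points for small p.

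For odd r, (S1) and $d_\pi\ne d_0$ give b ≠ 0. For even r, b is close to $f_r(0)$, which is nonzero and has the sign of $i^r$. The last assertion follows for odd m because b is real, and for even m = r because of this sign. ∎

Fix a sufficiently small p ≠ 0. Multiply all $a_j$ by one small positive constant, so that

$$|a_k|\le\Phi_k/2,\qquad\text{where }\ \Phi_k=(2\pi/|X_*''(c_k)|)^{1/2}.$$

Let $Z_*$ be the antiperiodic function with $D^mZ_*=X_*$.

**Control of the drift.** Let $B_j$ be the normalized B-spline of order n with knots $s_j,\dots,s_{j+n}$. Let $V_j$ be the compactly supported function for which $D^nV_j+\delta'_{s_j}$ is a combination of impulses at $s_j,\dots,s_{j+n-1}$. It exists by Lagrange interpolation.

Given bounded knot displacements ξ and controls z, put

$$Z=\sum_j\left(a_j\xi_jV_j+(-1)^jz_jB_j\right),\qquad (M\xi+Lz)_k=-\frac{D^{m+1}Z(c_k)}{X_*''(c_k)}. \tag{S2}$$

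Then $D^nZ$ is $-\sum a_j\xi_j\delta'_{s_j}$ plus a comb, and Mξ + Lz is the first-order displacement of the critical points. The operators M and L have finite range and commute with translation by 3.

**Lemma 2.** *There is a real operator K of finite range, commuting with translation by 3, such that Λ = M + LK has spectral radius less than 1 on bounded sequences.*

*Proof.* We work one spatial frequency at a time, as in [14]. On sequences with $\xi_{j+3}=\zeta\xi_j$, the operators become 3 × 3 Laurent polynomials M(ζ) and L(ζ).

We use two standard facts [13]. A pair (M, L) is stabilizable exactly when no row vector y ≠ 0 satisfies yL = 0 and yM = λy with |λ| ≥ 1. On the open set of stabilizable pairs, the linear-quadratic optimal gain with identity weights is stabilizing and continuous.

At p = 0, both operators are diagonal on the modes $(-1)^je^{i\kappa j}$. For 0 < κ < 2π, the multiplier of L is a nonzero constant times $(1-e^{-i\kappa})^nf_{r-1}(\kappa)$. It vanishes only at κ = π, which corresponds to ζ = 1. At κ = 0, the multiplier of M has modulus $|f_{r-2}(0)/f_{r-2}(\pi)|$. This is 0 for odd r and $1/(2^{r-2}-1)$ for even r.

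Thus at p = 0 the pair is stabilizable at every ζ ≠ 1 on the unit circle, and det L has a simple zero at ζ = 1. For small p, stabilizability persists outside a small disc about 1. By Rouché's theorem, det L has exactly one zero in that disc. The zero remains at 1, because the B-spline coefficients of $Z_*$ give a null vector of L(1).

It remains to treat ζ = 1. The left null vector y of L(1) is close to (1, 1, 1), so y**1** ≠ 0. Suppose yM = λy. Antiperiodic changes of the amplitudes contribute only to the range of L(1). Differentiating a rigid translation of $X_*$, and then the family of Lemma 1, therefore gives

$$M\mathbf 1\equiv\mathbf 1,\qquad M\,\partial_ps\equiv\partial_ps+\sigma'(p)\mathbf 1\pmod{\operatorname{range}L(1)}.$$

The first relation forces λ = 1. The second then forces σ′(p) = 0, contradicting Lemma 1.

So there is a continuous stabilizing gain on the whole circle, and it respects complex conjugation. Approximate it uniformly by a Laurent polynomial K with real coefficients. By Wiener's lemma, the spectrum of Λ on bounded sequences lies in the union of the spectra of the matrices Λ(ζ). ∎

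Write Z[ξ] for the function in (S2) with z = Kξ, and set $Y[\xi]=D^mZ[\xi]$.

**Interpolation through the filter.** We use distributions F that are sums of a measure and the derivative of a measure, both of uniformly bounded local mass. Let $\|F\|_*$ be the supremum of |⟨F, g⟩| over functions g supported in an interval of length 2, with |g|, |g′| and the Lipschitz constant of g′ at most 1.

**Lemma 3.** *Let ℓ be small. For every such F and every bounded sequence v, there is a unique bounded sequence α such that*

$$Y=h_\ell*\Big(F+\sum_j\alpha_j\delta_{s_j}\Big)\quad\text{satisfies}\quad Y(c_k)=v_k\ \text{ for all }k.$$

*Uniformly in ℓ,*

$$\|\alpha\|_\infty+\|Y\|_{C^2}\le C\left(\|F\|_*+\|v\|_\infty\right). \tag{S3}$$

*The estimate also holds with every norm weighted by $w(s)=\min(1,e^{-\gamma s})$, provided 0 ≤ γ ≤ cϑ.*

*Proof.* We prove the unweighted statement for all the kernels $e^{-\gamma's}h_\ell$ with 0 ≤ γ′ ≤ cϑ. Let G map α to the values at the sites $c_k$ of the filtered comb. By Poisson summation, its symbol is, up to smooth diagonal unitary factors,

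$$\hat G_{kj}(\omega)=\frac13\sum_lH_\ell(\gamma'+i\omega+i\nu l)\,e^{i\nu l(c_k-s_j)},\qquad|\omega|\le\pi/3 .$$

To bound G⁻¹, it suffices to bound Ĝ⁻¹ locally in the Wiener norm, the L¹ norm of the inverse Fourier transform.

Away from ω = 0, Ĝ converges with its derivatives as ℓ → 0. For p = 0, the eigenvalues of the limit have moduli $|S_r(\omega+\nu l)|$, l = 0, 1, 2. Thus ωʳ times its determinant extends to a continuous nonvanishing function on |ω| ≤ π/3. This persists for small p, and gives the required bound away from 0.

Near ω = 0, the term l = 0 is $H_\ell$ times the projection on the constant vector. The other terms are uniformly smooth, and their sum at ω = 0 tends to $\Gamma_r^0$. Block inversion gives

$$\hat G^{-1}=G_1+\frac{G_2}{H_\ell+b_\ell(\omega)},$$

where G₁, G₂ and $b_\ell$ are uniformly smooth and $b_\ell(0)\to b$. If m = 0, the scalar factor is $Q_\ell/(1+b_\ell Q_\ell)$, which is uniformly smooth near 0.

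If m ≥ 1, first replace $b_\ell$ by b. The function

$$\frac1{H_\ell+b}=\frac{Q_\ell}{\lambda^m+bQ_\ell}$$

has m poles in a fixed small disc, by Rouché's theorem. With λ = ϑz they solve $z^m+bQ(\ell^{r/m}z)=0$. They are therefore simple, with residues O(ϑ). By Lemma 1, their real parts have modulus at least 2cϑ if c is small. Each polar part thus has bounded Wiener norm on the line Re λ = γ′. The remainder is analytic and uniformly bounded in the disc.

On a sufficiently small fixed neighborhood of 0, the local Wiener norm of $b_\ell-b$ is small. A Neumann series restores $b_\ell$. Hence ‖G⁻¹‖ ≤ C.

Next split the kernel smoothly into $h^{\rm lo}$, with spectrum in |ω| ≤ 1/4, and $h^{\rm hi}$, with spectrum in |ω| ≥ 1/8. Two integrations by parts show that the derivatives of $h^{\rm hi}$ through order four are uniformly O((1+s²)⁻¹). For the fourth derivative when r = 5, first subtract 1/(1+iω) from its transform. Consequently $\|h^{\rm hi}*F\|_{C^2}\le C\|F\|_*$.

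Take a Schwartz function χ whose transform equals 1 on [−1/2, 1/2] and vanishes outside [−1, 1]. By Poisson summation,

$$F_1=F-3\sum_j(\chi*F)(s_{3j})\,\delta_{s_{3j}}$$

has no spectrum in (−1/2, 1/2), and $\|F_1\|_*\le C\|F\|_*$. Only $h^{\rm hi}$ acts on F₁. Inverting G therefore determines α and gives its bound in (S3).

The high-frequency part of Y is now bounded in C², so the low-frequency part is bounded at the sites $c_k$. Every point lies within distance 1 of a site. Bernstein's inequality $\|DY^{\rm lo}\|_\infty\le\frac14\|Y^{\rm lo}\|_\infty$ then bounds $Y^{\rm lo}$ and its derivatives everywhere. This proves (S3).

The symbol is invertible throughout the strip 0 ≤ Re λ ≤ γ, so the same inverse kernel serves for the weights 1 and $e^{-\gamma s}$. Split the data smoothly near s = 0. Use the weight 1 for the left part and $e^{-\gamma s}$ for the right part. This gives the estimate with weight w. ∎

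**Stationary phase.** Let $X=X_*+Y$ with $\|Y\|_{C^2}\le R\eta$, where R is fixed and η is small. Let $I_k$ be the cell about $c_k$ bounded by the midpoints between neighboring sites. In $I_k$, the function X has one critical point $\hat c_k=c_k+\xi_k$, and $|X'(s)|\ge c|s-\hat c_k|$. Moreover,

$$\xi_k=-Y'(c_k)/X_*''(c_k)+O(\eta^2). \tag{S4}$$

Define

$$\theta_k=AX(\hat c_k)+\psi+\tfrac\pi4\operatorname{sgn}X_*''(c_k),\qquad J_k=A^{1/2}\int_{I_k}e^{i(AX+\psi)}ds .$$

For A sufficiently large in terms of η,

$$A^{1/2}\int_{I_k}e^{i(AX+\psi)}g\,ds=J_k\,g(\hat c_k)+O(A^{-1/2}\ln A)\|g\|_{C^1}, \tag{S5}$$

$$J_k=\Phi_ke^{i\theta_k}+O(\eta^{1/4}). \tag{S6}$$

For (S5), replace g by $g-g(\hat c_k)$. The region $|s-\hat c_k|\le A^{-1/2}$ contributes O(1/A) to the integral. Integration by parts bounds the rest by O(A⁻¹ ln A), because $(g-g(\hat c_k))/X'$ is bounded and has derivative $O(1/|s-\hat c_k|)$.

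For (S6), put $s=\hat c_k+A^{-1/2}y$. On $|y|\le\eta^{-1/4}$, the phase differs from a constant plus $\frac12X_*''(c_k)y^2$ by O(ηy²). The resulting error is O(η^{1/4}). Integration by parts gives the same bound for the tails of $J_k$ and of the Fresnel integral.

Now put

$$F_k=A^{1/2}\sin(AX+\psi)\,1_{I_k},\qquad \tilde a_k=\operatorname{Im}J_k,$$

and let $\bar\xi_k$ be $\xi_k$ clipped to [−η, η]. Define

$$W_k=(F_k-\tilde a_k\delta_{\hat c_k})+\tilde a_k(\delta_{c_k+\bar\xi_k}-\delta_{c_k}),\qquad e_k=\tilde a_k-\Phi_k\sin\theta_k,\qquad d_k=X(\hat c_k)-X(c_k).$$

As functions of Y in $C^2(I_k)$, these quantities obey the following bounds.

| Quantity | Size | Lipschitz constant |
|---|---|---|
| $W_k$, in the norm $\Vert\cdot\Vert_*$ | at most Cη, with C independent of R | O(ηA) |
| $e_k$ | O(η^{1/4}) | O(η^{1/4}A) |
| $d_k$ | O(η²) | O(η) |

The sizes follow from (S4)–(S6). For the Lipschitz constants, differentiate in a direction g. The derivatives of $\hat c_k$, $\theta_k$ and $d_k$ are $-g'(\hat c_k)/X''(\hat c_k)$, $Ag(\hat c_k)$ and $g(\hat c_k)-g(c_k)$. By (S5), the derivative of $J_k$ is

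$$iAJ_k\,g(\hat c_k)+O(A^{1/2}\ln A)\|g\|_{C^1}.$$

With (S6), this gives the bound for $e_k$.

Applying (S5) to $g\,(\varphi-\varphi(\hat c_k))$, for a test function φ, shows that the first term of $W_k$ has Lipschitz constant O(A^{1/2} ln A). The second term has Lipschitz constant O(ηA + 1).

**The fixed point.** Put N = T + σ ∈ 6ℤ, so that $c_k+T=s_{k+N}$ and $a_{k+N}=a_k$. Fix R₁ such that $\|Y[\xi]\|_{C^2}\le(R_1-1)\|\xi\|_\infty$. The remaining constants are chosen in the order R, then η, then A₀ and ℓ₀.

Let $(u_k)_{k\ge0}$ be any sequence with $|u_k|\le R_1\eta$. For (α, Y) in the ball $\|\alpha\|_\infty,\|Y\|_{C^2}\le R\eta$, form the data

$$F=\sum_{k\ge0}W_k(\cdot-T)-(Q_\ell(D)-D^n)Z_*,$$

$$v_k=u_k-d_k+\frac1A\arcsin\frac{a_k+\alpha_{k+N}-e_k}{\Phi_k}\quad(k\ge0),\qquad v_k=0\quad(k<0). \tag{S7}$$

The argument of the arcsine has modulus at most 3/4 when η is small. Lemma 3 sends these data to a new pair (α, Y). By the size bounds, this map preserves the ball if R is large enough.

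Set $\rho=\eta^{1/8}A$ and γ = (ln ρ)/T. The hypothesis on T gives γ ≤ cϑ, so the weighted form of Lemma 3 applies. For k ≥ 0 we have $w(c_k+T)=w(c_k)/\rho$. In the weighted norm, the Lipschitz constant of the map is therefore at most

$$C\left(\eta A/\rho+\eta^{1/4}+\rho/A\right)\le C\eta^{1/8}<\tfrac12 .$$

The ball is complete in this norm, so each u determines a unique fixed point.

If u and ũ agree at all indices below k, their weighted distance is at most $2R_1\eta\,w(c_k)$. Their fixed points then satisfy

$$|D^i(Y-\tilde Y)(s)|\le C\eta\,\rho^{(s-c_k)/T},\qquad i=0,1,2,\quad s\ge-1. \tag{S8}$$

**Choice of the symbols.** For a fixed point, define the delayed displacements by $\xi^-_j=\bar\xi_{j-N}$ for j ≥ N, and $\xi_j^-=0$ otherwise. The hypothesis on T ensures that N exceeds the ranges of Λ and of Y[·].

Given a binary sequence, we choose the $u_k$ one at a time. Suppose $u_0,\dots,u_{k-1}$ are known. Extend them by zeros, take the fixed point, and compute its value of $Y[\xi^-](c_k)$. Within η² of this value, select by a fixed rule two numbers u that are 4π/A apart and satisfy

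$$A\left(X_*(c_k)+u\right)+\psi+\tfrac\pi4\operatorname{sgn}X_*''(c_k)\in2\pi\mathbb Z. \tag{S9}$$

This is possible when A ≥ 3π/η². The kth bit decides which of the two is $u_k$. Both have modulus at most R₁η.

Consider the fixed point of the completed sequence. The value $Y[\xi^-](c_k)$ depends on Y only at times $-1\le s\le c_k-T+C$. By (S8), the choices made from index k onward change it by O(η/ρ). Hence, for large A, (S7) gives

$$Y(c_k)=Y[\xi^-](c_k)+O(\eta^2)\quad\text{for all }k. \tag{S10}$$

Equations (S7) and (S9) also give $\Phi_k\sin\theta_k=a_k+\alpha_{k+N}-e_k$, that is,

$$\tilde a_k=a_k+\alpha_{k+N}\qquad(k\ge0). \tag{S11}$$

We now show that the clipping is never active. By (S11), $\tilde a_k=a_k+O(\eta)$. For large A and small ℓ, (S5) and Taylor's formula yield

$$\Big\|F+\sum_ja_j\xi^-_j\delta'_{s_j}\Big\|_*=O(\eta^2).$$

On the other hand, $Y[\xi^-]=h_\ell*Q_\ell(D)Z[\xi^-]$. The distribution $Q_\ell(D)Z[\xi^-]$ equals $-\sum a_j\xi_j^-\delta'_{s_j}$ plus a comb, up to O(ℓ). Applying (S3) to the difference and using (S10), we obtain $\|Y-Y[\xi^-]\|_{C^2}=O(\eta^2)$. Then (S4) gives

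$$\xi_k=(\Lambda\xi^-)_k+g_k\quad(k\ge0),\qquad \|g\|_\infty=O(\eta^2).$$

This recursion determines each $\xi_k$ from earlier ones, so its solution is unique. Extend g by zero to negative indices, and let 𝒮 be the forward shift by N, which commutes with Λ. By Lemma 2, the sequence $\sum_{i\ge0}\Lambda^i\mathcal S^ig$ has norm O(η²) < η, uniformly in N. It solves the recursion without being clipped, so it equals ξ. Thus $\bar\xi_k=\xi_k$ for all k ≥ 0.

It follows that $W_k+\tilde a_k\delta_{c_k}=F_k$. Since $X_*=h_\ell*Q_\ell(D)Z_*$, equations (S7) and (S11) give

$$X=h_\ell*\Big[\sum_{k\ge0}F_k(\cdot-T)+\sum_{j<N}(a_j+\alpha_j)\delta_{s_j}\Big].$$

For s > T + 1, the bracket is exactly the forcing in (6). The kernel $h_\ell$ decays exponentially, so part (i) of the Proposition follows.

Finally, suppose two binary sequences first differ at index k. Their values of $u_k$ differ by 4π/A. By (S7), their critical values $AX(\hat c_k)$ differ by at least 3π. These are both maxima or both minima over $I_k$, so the two functions AX are at least 3π apart somewhere on that cell. This is the first inequality in (ii). The second is (S8), with $c_0=\eta^{1/8}$. ∎
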